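\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Gdiam}{GeoDiameter}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rm}{R_{\max}}
\newcommand{\tmu}{\tilde{\mu}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the Gromov-Hausdorff stability\\ of the $(\lambda,\alpha)$-medial axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the stability theorem of Lieutier and Wintraecken: if a closed set moves by $\epsilon$ in the Hausdorff distance, then its $(\lambda,\alpha)$-medial axis, with the geodesic metric, moves by $O(\epsilon^{1/4})$ in the Gromov-Hausdorff distance. We replace the gradient flow of the distance function by a proximal map, and the differential and integral inequalities by a comparison of two paraboloids. The proof recovers their explicit bound for the whole range of $\epsilon$ in which it was stated. It also improves the exponent from $\frac14$ to $\frac12$, which is optimal.
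\end{abstract}

\section*{\textit{Part I: Introduction and overview}}

\section{Introduction}

The \emph{medial axis} of a closed set $K\subset\R^n$ consists of the points that have more than one nearest point in $K$. It carries the homotopy type of the complement $K^c$ when the latter is bounded \cite{Lieutier}, but an arbitrarily small perturbation of $K$ can give it long new branches; see \cite{ABE} for a survey. Since shapes are usually known only approximately, one looks for a part of the medial axis that survives such perturbations.

Chazal and Lieutier \cite{CL} proposed the $\lambda$-medial axis, which is stable in a one-sided Hausdorff sense. Lieutier and Wintraecken \cite{LW} showed that applying this pruning to an offset of $K$ gives much more: the resulting set is stable in the two-sided Hausdorff distance, and even as a metric space. The later paper \cite{DLW} treats the unpruned axis, under a different class of perturbations, namely ambient diffeomorphisms. To our knowledge the argument of \cite{LW} is the only existing proof of their theorem. Our aim is to give a simpler one.

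\section{The critical function and the \texorpdfstring{$(\lambda,\alpha)$}{(lambda, alpha)}-medial axis}\label{sec:recall}

We keep the notation of \cite{LW}. Let $K$ be closed with bounded complement. We write $R_K(x)$ for the distance from $x$ to $K$, $\Theta_K(x)$ for the set of nearest points, and $\F_K(x)$ for the radius of the smallest ball that contains $\Theta_K(x)$. For $x\notin K$ put
\[
\|\nabla_K(x)\| = \sqrt{1-\F_K(x)^2/R_K(x)^2}.
\]
This is the norm of the generalized gradient of $R_K$, but we use only the formula. The \emph{critical function} \cite{CCL} is $\chi_K(s)=\inf\{\|\nabla_K(x)\| : R_K(x)=s\}$, and the \emph{$(\alpha,\mu)$-reach} is
\[
r^\alpha_\mu(K)=\inf\{s>\alpha : \chi_K(s)<\mu\}.
\]
With $K^{\oplus\alpha}=\{R_K\le\alpha\}$, the \emph{$(\lambda,\alpha)$-medial axis} is
\[
\ax^\alpha_\lambda(K)=\{x : \F_{K^{\oplus\alpha}}(x)\ge\lambda\}.
\]
It is equipped with its geodesic distance. For two sets $K,K'$ we use the constants
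\begin{gather*}
\Rm=\max(\max R_K,\max R_{K'}),\qquad
\tmu=\min_{L\in\{K,K'\}}\min\Bigg(\mu,\sqrt{1-\Big(\frac{\lambda}{r^\alpha_\mu(L)-\alpha}\Big)^2}\,\Bigg),\\
C=\frac{22}{3}\,\frac{\Rm^2}{\alpha^{1/2}\tmu^{3/2}\lambda},\qquad
D=\max_{L\in\{K,K'\}}\Gdiam(\ax^\alpha_\lambda(L)).
\end{gather*}

\begin{theorem}[Lieutier and Wintraecken {\cite[Section 11]{LW}}]\label{thm:LW}
Let $K,K'\subset\R^n$ be closed sets with bounded complements, $\alpha,\lambda>0$ and $\mu\in(0,1]$. Suppose that $r^{\alpha'}_\mu(K),r^{\alpha'}_\mu(K')>\alpha+\lambda$ for some $\alpha'<\alpha$, and that $(K^{\oplus\alpha})^c$ and $(K'^{\oplus\alpha})^c$ are connected (in particular non-empty). If
\[
d_H(K,K')<\epsilon<\min\left(\frac{\lambda^2\alpha\tmu}{16\Rm^2},\frac{\lambda^2}{16\alpha\tmu},\frac{9\lambda^4\alpha\tmu^3}{400\Rm^4},\Big(\frac{2\alpha}{C}\Big)^2,\Big(\frac{\lambda^2\alpha\tmu}{16\Rm^2C}\Big)^2,\Big(\frac{\lambda^2}{16\alpha\tmu C}\Big)^2\right),
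\]
then $D<\infty$ and, with $\tau=C^{3/2}\epsilon^{1/4}$,
\begin{equation}\label{eq:LW}
d_{GH}\big(\ax^\alpha_\lambda(K),\ax^\alpha_\lambda(K')\big)\le 2\tau+2C\epsilon^{1/2}e^{\tau/\alpha}+D\big(e^{\tau/\alpha}-1\big).
\end{equation}
\end{theorem}

\section{Overview of results}

We prove (Theorem~\ref{thm:main}) that the two axes satisfy
\[
d_H\le t\Rm,\qquad d_{GH}\le t\,(4\Rm+D),\qquad\text{as soon as}\quad t=\frac{5\Rm}{\lambda\tmu}\sqrt{\frac{\epsilon}{\alpha}}<1.
\]
The auxiliary parameter $\alpha'$ is not needed. Theorem~\ref{thm:LW} follows by comparing constants (Section~\ref{sec:deduction}). The proof takes up Sections~\ref{sec:defs} to \ref{sec:stability} and assumes no result about medial axes.

Section~\ref{sec:complements} contains two complements, on which nothing else depends. The first recovers the Hausdorff bound $C\epsilon^{1/2}$ of \cite{LW} for the larger values of $\epsilon$ for which it is stated there. The second shows that the exponent $\frac12$ is optimal for both distances; the optimal exponents were left open in \cite[Section 7]{LW}. We do not revisit the other results of \cite{LW}, such as the dependence on $\lambda$ and $\alpha$, the homotopy type, or the explicit estimate of $D$.

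\subsection{Method}

The proof in \cite{LW} is built on the flow of the generalized gradient. It takes from \cite{Lieutier} the existence of this flow, its expansion rate, and the behaviour of $R_K$ and $\F_K$ along it. It then bounds, by means of a Volterra inequality, the time needed to enter a slightly larger axis, and optimizes over the intermediate value of $\lambda$. A square root is lost once to compare the two axes and once more to join them by paths.

We use no flow. For $t\in(0,1)$, every point $x$ can be written in exactly one way as
\[
x=(1-t)y+tc,\qquad c\in\conv\Theta_K(y),
\]
and the map $J_t:x\mapsto y$ is $\frac1{1-t}$-Lipschitz. We squeeze a function $W_t$ between $\F_K^2$ and $\F_K^2\circ J_t$. Unlike $\F_K$, this function is stable: it changes by $O(\epsilon/t)$ when $K$ moves by $\epsilon$. Unless it lands in the axis, $J_t$ also increases $R_K$ by an amount of order $t$. For $t$ of order $\sqrt\epsilon$ the gain outweighs the loss, so $J_t$ sends one axis into the other. Finally, neither $W_t$ nor $R_K$ drops below its value at $x$ on the segment $[x,J_t(x)]$. The same estimate therefore applies to the segments that join the two axes, and no second square root is lost.

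Several ingredients come from earlier work. From \cite{LW} we take the gradient bound (Lemma~\ref{lem:mu}), the observation that for $\alpha>0$ an increase of $R_K$ can compensate for a decrease of $\F_K$, and the plan of comparing geodesic distances by pushing paths. Lemma~\ref{lem:touch} is a form of the semiconcavity of $R_K^2$, which is also central in \cite{Lieutier}. Up to scaling, $J_t$ is the proximal map \cite{Minty,Moreau} of the convex function $\|x\|^2-R_K(x)^2$. For finite $K$ the decomposition above is Edelsbrunner's mixed complex \cite{Edelsbrunner}. Maximizers of this kind were used by Cannarsa, Cheng and Fathi \cite{CC,CCF} to propagate singularities and to construct homotopy equivalences. The function $W_t$ is a dual description of the multiscale medial axis map of Zhang, Crooks and Orlando \cite{ZCO}, at scale $1/t-1$; its Hausdorff stability and its relation to $\F_K^2$ are due to them. Our contribution is to combine $W_t$ with $J_t$, in Lemmas~\ref{lem:W} and~\ref{lem:segment}. We prove everything that we use.

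\section*{\textit{Part II: Statements and proofs}}

\section{Definitions and notation}\label{sec:defs}

From now on $K$ and $K'$ are closed sets with bounded complements, and $\alpha,\lambda>0$. We drop the subscript $K$ and write $U=(K^{\oplus\alpha})^c=\{R>\alpha\}$ and $A=\ax^\alpha_\lambda(K)$. The corresponding objects for $K'$ carry a prime, and every statement about $K$ also applies to $K'$.

For $x\in U$, the nearest points in $K^{\oplus\alpha}$ are the images of $\Theta(x)$ under the homothety with centre $x$ and ratio $1-\alpha/R(x)$. Hence
\begin{equation}\label{eq:A}
A=\Big\{x\in U : \Big(1-\frac{\alpha}{R(x)}\Big)\F(x)\ge\lambda\Big\}.
\end{equation}
Because $\F\le R$, we have $R\ge\alpha+\lambda$ on $A$.

The geodesic distance $d_X$ on $X\subset\R^n$ is the infimum of the lengths of paths in $X$. We normalize $d_{GH}$ as in \cite{LW}: $d_{GH}(A,A')$ is the infimum, over relations $\mathcal R\subset A\times A'$ that project onto both factors, of
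\[
\sup\big\{|d_A(a,b)-d_{A'}(a',b')| : (a,a'),(b,b')\in\mathcal R\big\}.
\]

\begin{assumption}\label{ass}
The sets $U$ and $U'$ are non-empty, and $r^\alpha_\mu(K),r^\alpha_\mu(K')>\alpha+\lambda$ for some $\mu\in(0,1]$.
\end{assumption}

This assumption is in force until the end of Section~\ref{sec:larger}. It gives $\tmu>0$, and the condition on the reach enters only through the following lemma.

\begin{lemma}\label{lem:mu}
We have $\|\nabla\|\ge\tmu$ on $U\setminus A$.
\end{lemma}

\begin{proof}
Let $x\in U\setminus A$. If $R(x)<r^\alpha_\mu(K)$, then $\|\nabla(x)\|\ge\mu$. Otherwise \eqref{eq:A} gives $\F(x)/R(x)<\lambda/(R(x)-\alpha)\le\lambda/(r^\alpha_\mu(K)-\alpha)$.
\end{proof}

\section{The proximal map}\label{sec:prox}

\subsection{Paraboloids above the squared distance}

By a \emph{paraboloid} we mean a function $P(z)=\|z-c\|^2+w$, so that $\min P=P(c)=w$. The difference of two paraboloids is affine. It follows that $P-R^2=\sup_{p\in K}\big(P-\|\cdot-p\|^2\big)$ is convex.

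\begin{lemma}\label{lem:touch}
For $y\in\R^n$ and $c\in\conv\Theta(y)$, let $P_{y,c}(z)=\|z-c\|^2+R(y)^2-\|y-c\|^2$. Then $P_{y,c}\ge R^2$, with equality at $y$. Moreover $\min P_{y,c}\le\F(y)^2$, with equality for some $c$.
\end{lemma}

\begin{proof}
Write $c=\sum\theta_ip_i$ as a convex combination of points of $\Theta(y)$. The function $\sum\theta_i\|z-p_i\|^2$ is a paraboloid with centre $c$ and value $R(y)^2$ at $y$, so it equals $P_{y,c}$. It is at least $R(z)^2$ for all $z$, and at most $\F(y)^2$ at the centre of the smallest ball containing $\Theta(y)$. If $c$ is the point of $\conv\Theta(y)$ nearest to $y$, then $\|p-c\|^2\le R(y)^2-\|y-c\|^2$ for all $p\in\Theta(y)$, so $\F(y)^2\le\min P_{y,c}$.
\end{proof}

\subsection{The proximal map is well defined and Lipschitz}

\begin{lemma}\label{lem:J}
For $t\in[0,1)$ and $x\in\R^n$ there is a unique point $y=J_t(x)$ such that $x=(1-t)y+tc$ for some $c\in\conv\Theta(y)$. For $s,t\in[0,1)$ we have
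\begin{equation}\label{eq:lip}
\|J_t(x)-x\|\le t\Rm,\qquad (1-t)\|J_t(x_1)-J_s(x_2)\|\le\|x_1-x_2\|+|s-t|\Rm .
\end{equation}
\end{lemma}

\begin{proof}
For $t=0$ take $y=x$. For $t>0$, let $y$ maximize $tR(z)^2-\|z-x\|^2$, which is possible because $R$ is bounded, and define $c$ by $y-x=t(y-c)$. Let $v$ be a unit vector, $h>0$ and $p_h\in\Theta(y+hv)$. Then
\[
2h\langle v,y-p_h\rangle\le R(y+hv)^2-R(y)^2\le 2h\langle v,y-c\rangle+h^2/t,
\]
by $R(y)\le\|y-p_h\|$ on the left and by maximality on the right. As $h\to0$, the $p_h$ accumulate at some $p\in\Theta(y)$ with $\langle v,c\rangle\le\langle v,p\rangle$. So no hyperplane strictly separates $c$ from the compact set $\conv\Theta(y)$, and $c$ belongs to it. Since $\|y-c\|\le R(y)$, the first bound holds.

Now let $x_1=(1-t)y_1+tc_1$ and $x_2=(1-s)y_2+sc_2$ with $c_i\in\conv\Theta(y_i)$. The affine function $P_{y_1,c_1}-P_{y_2,c_2}$ has gradient $2(c_2-c_1)$, and by Lemma~\ref{lem:touch} it is $\le0$ at $y_1$ and $\ge0$ at $y_2$. Thus $\langle c_1-c_2,y_1-y_2\rangle\ge0$. Taking the inner product of
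\[
x_1-x_2=(1-t)(y_1-y_2)+t(c_1-c_2)+(s-t)(y_2-c_2)
\]
with $y_1-y_2$ gives the second bound, and with it uniqueness.
\end{proof}

\subsection{A stable substitute for \texorpdfstring{$\F^2$}{F squared}}

Lemma~\ref{lem:touch} produces $\F(x)^2$ as the minimum of a paraboloid that touches $R^2$ from above at $x$. Touching is an unstable condition, so we allow a gap and charge for it. For $t\in(0,1)$ define
\[
W_t(x)=\sup\Big\{\min P-\frac{P(x)-R(x)^2}{t} \;:\; P\text{ a paraboloid},\ P\ge R^2\Big\}.
\]

\begin{lemma}\label{lem:W}
Let $t\in(0,1)$, $x\in\R^n$ and $y=J_t(x)$.
\begin{enumerate}
\item[(a)] $\F(x)^2\le W_t(x)\le\F(y)^2$.
\item[(b)] $W_t(z)\ge W_t(x)$ and $R(z)\ge R(x)$ for all $z\in[x,y]$.
\item[(c)] If $x\notin K$, then $R(y)-R(x)\ge\frac12\|\nabla(y)\|\,\|y-x\|\ge\frac t2\|\nabla(y)\|^2R(y)$.
\item[(d)] If $d_H(K,K')\le\epsilon$, then $|W_t-W'_t|\le4\Rm\epsilon/t$.
\end{enumerate}
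\end{lemma}

\begin{proof}
Write $x=(1-t)y+tc$ and $P=P_{y,c}$. For any paraboloid $Q\ge R^2$, the function $Q-P$ is affine and non-negative at $y$. Therefore
\[
Q(x)-P(x)\ge t\big(Q(c)-P(c)\big)\ge t(\min Q-\min P).
\]
This says that $P$ attains the supremum that defines $W_t(x)$.

(a) It follows that $W_t(x)\le\min P\le\F(y)^2$. For the lower bound, use a paraboloid $P_{x,c_0}$ with minimum $\F(x)^2$.

(b) The gap $P-R^2$ is convex, non-negative and zero at $y$, so it is no larger at $z$ than at $x$. Using $P$ in the definition of $W_t(z)$ gives $W_t(z)\ge W_t(x)$. The points $c,x,z,y$ lie on a line in this order, so $P(z)\ge P(x)$. Subtracting the gaps gives $R(z)^2\ge R(x)^2$.

(c) By (b), $y\notin K$. The inequality $\min P\le\F(y)^2$ can be rewritten as $\|y-c\|\ge R(y)\|\nabla(y)\|$. Both claims follow from this, from $\|y-x\|=t\|y-c\|$, and from
\[
2R(y)\big(R(y)-R(x)\big)\ge R(y)^2-R(x)^2\ge P(y)-P(x)=(2t-t^2)\|y-c\|^2\ge\|y-x\|\,\|y-c\|.
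\]

(d) We have $|R-R'|\le\epsilon$, so $|R^2-R'^2|\le\eta=2\Rm\epsilon$. If $Q\ge R^2$, then $Q+\eta\ge R'^2$. This paraboloid has a larger minimum than $Q$, and its gap exceeds that of $Q$ by at most $2\eta$. Hence $W'_t\ge W_t-2\eta/t$, and we conclude by symmetry.
\end{proof}

\section{The \texorpdfstring{$(\lambda,\alpha)$}{(lambda, alpha)}-medial axis is invariant and has finite geodesic diameter}

The map $J_t$ pushes points, and with them paths, into $A$. By \eqref{eq:lip}, it stretches paths by a factor of at most $1/(1-t)$.

\begin{lemma}\label{lem:push}
Let $t\in(0,1)$.
\begin{enumerate}
\item[(a)] If $a\in A$, then $J_t(a)\in A$ and $d_A(a,J_t(a))\le t\Rm/(1-t)$.
\item[(b)] Some iterate $J_t^k$ maps $U$ into $A$. In particular $A\neq\emptyset$, and so $\alpha+\lambda\le\Rm$.
\item[(c)] If $U$ is connected, then $\Gdiam(A)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:W}(a,b), no $J_s$ decreases $\F$ or $R$. By \eqref{eq:A}, the path $s\mapsto J_s(a)$, $s\in[0,t]$, therefore stays in $A$. It is $\frac{\Rm}{1-t}$-Lipschitz by \eqref{eq:lip}.

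(b) Let $x\in U$. If $J_t^k(x)\notin A$, then by (a) all earlier iterates lie in $U\setminus A$. Lemmas~\ref{lem:mu} and~\ref{lem:W}(c) then give $\alpha<R(x)\le(1-t\tmu^2/2)^k\Rm$, which is false for large $k$.

(c) Since $U$ is open and connected, $d_U$ is finite and continuous. It is therefore bounded by some $M$ on the compact set $\{R\ge\alpha+\lambda\}$, which contains $A$. Take $t=\frac12$ and $k$ as in (b). For $a,b\in A$, applying $J_t^k$ to paths in $U$ gives $d_A(J_t^k(a),J_t^k(b))\le2^kM$. With (a) we get $d_A(a,b)\le2k\Rm+2^kM$.
\end{proof}

\section{Stability of the \texorpdfstring{$(\lambda,\alpha)$}{(lambda, alpha)}-medial axis under Hausdorff perturbation of \texorpdfstring{$K$}{K}}\label{sec:stability}

\subsection{One step maps the connecting segments into both axes}

Because $\alpha>0$, a gain in $R$ can pay for a loss in $\F$. The next lemma gives the exchange rate.

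\begin{lemma}\label{lem:trade}
Let $r>\alpha$, $(1-\alpha/r)f\ge\lambda$ and $\delta\ge0$. If $y\in U$ satisfies
\[
\frac{\alpha}{R(y)}\le\frac\alpha r-\delta\qquad\text{and}\qquad\F(y)^2\ge f^2-\delta\lambda^2,
\]
then $y\in A$.
\end{lemma}

\begin{proof}
We have $\delta<1$ and $f\ge\lambda$, so $\F(y)\ge\sqrt{1-\delta}\,f\ge(1-\delta)f$. Hence
\[
\Big(1-\frac{\alpha}{R(y)}\Big)\F(y)\ge\Big(1-\frac{\alpha}{R(y)}-\delta\Big)f\ge\Big(1-\frac\alpha r\Big)f\ge\lambda.\qedhere
\]
\end{proof}

We now fix $\epsilon>0$ and suppose that
\begin{equation}\label{eq:t}
d_H(K,K')\le\epsilon,\qquad t=\frac{5\Rm}{\lambda\tmu}\sqrt{\frac\epsilon\alpha}<1 .
\end{equation}
Let $N=\{z\in\R^n : J_t(z)\in A\text{ and }J'_t(z)\in A'\}$.

\begin{lemma}\label{lem:segment}
If $x\in A$, then $[x,J'_t(x)]\subset N$. Likewise, if $x\in A'$, then $[x,J_t(x)]\subset N$.
\end{lemma}

\begin{proof}
By symmetry we treat only $x\in A$. Put $r=R(x)$, $f=\F(x)$ and
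\[
\delta=\frac{8\Rm\epsilon}{t\lambda^2}=\frac{8}{25}\,\frac{t\tmu^2\alpha}{\Rm}.
\]
Since $\alpha,\lambda\le\Rm$, condition \eqref{eq:t} gives $2\epsilon<\lambda$ and $2\epsilon\le\frac2{25}t\tmu^2\alpha$.

Let $z\in[x,J'_t(x)]$. We pass from $K$ to $K'$ at $x$, move along the segment by Lemma~\ref{lem:W}(b) for $K'$, and pass back to $K$ at $z$. Each passage costs at most $\epsilon$ in $R$ and, by Lemma~\ref{lem:W}(d), at most $\delta\lambda^2/2$ in $W_t$. As $W_t(x)\ge f^2$, we obtain
\begin{equation}\label{eq:both}
R(z),\,R'(z)\ge r-2\epsilon>\alpha,\qquad W_t(z),\,W'_t(z)\ge f^2-\delta\lambda^2 .
\end{equation}
Let $y=J_t(z)$. By Lemma~\ref{lem:W}(a,b), $y\in U$ and $\F(y)^2\ge f^2-\delta\lambda^2$. If $y\notin A$, then Lemmas~\ref{lem:mu} and~\ref{lem:W}(c) give
\[
R(y)-r\ge\tfrac12t\tmu^2R(y)-2\epsilon\ge\tfrac8{25}t\tmu^2R(y),
\qquad\text{so}\qquad
\frac\alpha r-\frac{\alpha}{R(y)}=\frac\alpha r\cdot\frac{R(y)-r}{R(y)}\ge\delta .
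\]
Then $y\in A$ by Lemma~\ref{lem:trade}, a contradiction. Thus $J_t(z)\in A$. Since \eqref{eq:both} holds for both sets, the same argument for $K'$ gives $J'_t(z)\in A'$.
\end{proof}

\subsection{Hausdorff and Gromov-Hausdorff stability}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} and condition \eqref{eq:t}, we have $d_H(A,A')\le t\Rm$. If moreover $U$ and $U'$ are connected, then $D<\infty$ and
\[
d_{GH}(A,A')\le t\,(4\Rm+D)=\frac{5\Rm(4\Rm+D)}{\lambda\tmu\,\alpha^{1/2}}\;\epsilon^{1/2}.
\]
\end{theorem}

\begin{proof}
Consider the relation
\[
\mathcal R=\big\{(a,a')\in A\times A' : \|a-a'\|\le t\Rm\text{ and }[a,a']\subset N\big\}.
\]
By Lemma~\ref{lem:segment}, $A\cup A'\subset N$. Together with \eqref{eq:lip}, the same lemma shows that $\mathcal R$ contains $(a,J'_t(a))$ for every $a\in A$ and $(J_t(a'),a')$ for every $a'\in A'$. So $\mathcal R$ projects onto both factors, which proves the Hausdorff bound.

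If $U$ and $U'$ are connected, then $D<\infty$ by Lemma~\ref{lem:push}(c). Let $(a,a'),(b,b')\in\mathcal R$, and let $\gamma$ be a rectifiable path in $A'$ from $a'$ to $b'$. The concatenation of $[a,a']$, $\gamma$ and $[b',b]$ lies in $N$. Its image under $J_t$ is therefore a path in $A$ from $J_t(a)$ to $J_t(b)$, of length at most $(2t\Rm+\length(\gamma))/(1-t)$. We join its ends to $a$ and $b$ by Lemma~\ref{lem:push}(a), take the infimum over $\gamma$, and get
\begin{equation}\label{eq:dist}
(1-t)\,d_A(a,b)\le4t\Rm+d_{A'}(a',b').
\end{equation}
Hence $d_A(a,b)-d_{A'}(a',b')\le t(4\Rm+D)$. Exchanging $K$ and $K'$ completes the proof.
\end{proof}

\begin{remark}
The constant $D$ stays bounded as $K'$ approaches $K$: by \eqref{eq:dist} with the two sets exchanged, $(1-t)\Gdiam(A')\le\Gdiam(A)+4t\Rm$.
\end{remark}

\subsection{The bound of Lieutier and Wintraecken}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:LW}]
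Assumption~\ref{ass} holds because $r^\alpha_\mu\ge r^{\alpha'}_\mu$, and thus $\alpha,\lambda\le\Rm$. The third bound on $\epsilon$ gives $t^2<\frac9{16}\tmu\lambda^2/\Rm^2<1$, so Theorem~\ref{thm:main} applies. From the definitions, $C\epsilon^{1/2}\ge t\Rm$ and $C^2\ge\Rm$. Therefore $\tau^2=C^2\cdot C\epsilon^{1/2}\ge t\Rm^2$, and so $\tau\ge t\Rm\ge t\alpha$. The three terms on the right of \eqref{eq:LW} are then at least $2t\Rm$, $2t\Rm$ and $tD$, respectively.
\end{proof}

\section{Two complements}\label{sec:complements}

\subsection{The Hausdorff distance for larger perturbations}\label{sec:larger}

In \cite[Section 10]{LW} the bound $d_H(A,A')<C\epsilon^{1/2}$ is stated under conditions that include $\epsilon<(2\lambda-\delta)\delta/(8\Rm)$, with $\delta=2\sqrt{\alpha\tmu\epsilon}$. This implies $\epsilon<\lambda^2\alpha\tmu/(4\Rm^2)$, but not \eqref{eq:t}. Iterating the proximal map covers this range as well.

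\begin{proposition}
Under Assumption~\ref{ass}, if $d_H(K,K')<\epsilon<\lambda^2\alpha\tmu/(4\Rm^2)$, then
\[
d_H(A,A')\le\frac{7\Rm^2}{\lambda\sqrt{\alpha\tmu}}\,\epsilon^{1/2}<C\epsilon^{1/2}.
\]
\end{proposition}

\begin{proof}
Take $t=\frac{2\Rm}{\lambda}\sqrt{\epsilon/(\alpha\tmu)}<1$ and $\delta=4\Rm\epsilon/(t\lambda^2)=t\tmu\alpha/\Rm$. Note that $\epsilon<\lambda$ and $\epsilon\le t\tmu\Rm/4$. Let $x\in A'$, so that $x\in U$, and put $y_j=J_t^j(x)$. By Lemma~\ref{lem:push}(b) there is a smallest $k\ge0$ with $y_{k+1}\in A$.

Suppose $k\ge1$. Lemma~\ref{lem:W}(a,d) gives $\F(y_k)^2\ge W_t(x)\ge\F'(x)^2-\delta\lambda^2$. As $y_k\notin A$, Lemma~\ref{lem:trade} forces $\alpha/R'(x)-\alpha/R(y_k)<\delta$, whence $R(y_k)-R'(x)\le\delta\Rm^2/\alpha=t\tmu\Rm$. Summing the first inequality of Lemma~\ref{lem:W}(c) over the first $k$ steps, we find
\[
\|y_k-x\|\le\frac2\tmu\big(R(y_k)-R(x)\big)\le\frac2\tmu\,(t\tmu\Rm+\epsilon)\le\frac52t\Rm .
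\]
The last bound is trivial for $k=0$. By \eqref{eq:lip}, $\|y_{k+1}-x\|\le\frac72t\Rm$, and we conclude by symmetry.
\end{proof}

\subsection{The exponent \texorpdfstring{$\frac12$}{1/2} is optimal}

\begin{proposition}
Let $K^c=(-1,1)^2$, $\alpha=\lambda=\frac18$ and $\mu=\frac12$. For $0<h\le\frac1{100}$ there is a set $K'$ with $d_H(K,K')\le8h^2$ such that $U$ and $U'$ are connected, $r_\mu^{\alpha/2}(K),r_\mu^{\alpha/2}(K')\ge\frac12$, and both $d_H(A,A')$ and $d_{GH}(A,A')$ are at least $\sqrt2\,h$.
\end{proposition}

\begin{proof}
The medial axis of $K$ consists of the diagonals, on which $\F=R/\sqrt2$ except at the origin. So $A$ is the cross with tips $(\pm(1-r_*),\pm(1-r_*))$, where $r_*=\alpha+\sqrt2\lambda$, and $\Gdiam(A)=2\sqrt2(1-r_*)$. Put $r=r_*-h\ge2\alpha$, $x_0=(1-r,1-r)$ and $\rho=\sqrt{r^2+4h^2}$. Let $K'$ be $K$ minus the open disk with centre $x_0$ and radius $\rho$. Moving points radially away from $x_0$ shows that $d_H(K,K')\le\rho-r\le8h^2$.

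The set $\Theta'(x_0)$ contains $(1,1-r-2h)$ and $(1-r-2h,1)$. Hence
\[
\Big(1-\frac\alpha\rho\Big)\F'(x_0)\ge\Big(1-\frac\alpha r\Big)\frac{r+2h}{\sqrt2}\ge\frac{r-\alpha+h}{\sqrt2}=\lambda ,
\]
and $x_0\in A'$. This point is at distance $\sqrt2h$ from $A$. The opposite tip of $A$ keeps its nearest points, so it also lies in $A'$, and $\Gdiam(A')\ge\Gdiam(A)+\sqrt2h$. Both lower bounds follow.

We check the hypotheses for $K'$; the same argument applies to $K$. The set $K'^c$ is the union of two convex sets, each of which contains the closed disk of radius $\alpha$ around $x_0$. Thus $U'$ is star-shaped with respect to $x_0$. Next, let $\frac1{16}<R'(x)\le\frac12$, and move $x$ by $h$ towards the origin to a point $z$. Then $R(z)\ge R(x)+h/\sqrt2$, so $R'(z)\ge R'(x)+h/\sqrt2-8h^2$. On the other hand, the paraboloid of Lemma~\ref{lem:touch} at $x$ with minimum $\F'(x)^2$ gives
\[
2R'(x)\big(R'(z)-R'(x)\big)\le R'(z)^2-R'(x)^2\le2hR'(x)\|\nabla'(x)\|+h^2 .
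\]
Therefore $\|\nabla'(x)\|\ge1/\sqrt2-16h\ge\frac12$.
\end{proof}

\end{document}
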